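\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}

\title{Fixed divisors on hyperk\"ahler manifolds via Nadel vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agostini and H\"oring proved that for a nef and big divisor $A$ on a hyperk\"ahler manifold, $|A|$ has reduced fixed part and $|2A|$ has none. We give a short proof of their theorem in a stronger form: a non-zero fixed part is always a prime divisor. One application of Nadel's vanishing theorem replaces their classification of the possible configurations of fixed components.
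\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

On a K3 surface there is only one way for a nef and big linear system to have base points. By a theorem of Mayer \cite{May72} it must be of the form $|dF+E|$ with $d \geq 2$, where $F$ is a fibre of an elliptic fibration and $E$ is a section. The fixed part is then the irreducible curve $E$, and the mobile part $dF$ has square zero.

For a hyperk\"ahler manifold one expects a similar description of the fixed part, with the Beauville--Bogomolov form $q$ in place of the intersection form. Rie\ss\ \cite[Thm.4.7]{Rie23} obtained it under two hypotheses: the monotonicity of the Riemann--Roch polynomial, since proved by Jiang \cite{Jia23}, and a strong version of the SYZ conjecture. Agostini and H\"oring \cite[Thm.1.2]{AH25} showed without the second hypothesis that the fixed part of a nef and big linear system $|A|$ is reduced and that $|2A|$ is mobile. For ample $A$ they also showed that a non-zero fixed part is a prime divisor of non-positive square and that the mobile part is then isotropic. We prove all of these statements, and we do not need ampleness for any of them:

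\begin{theorem} \label{theorem:main}
Let $A$ be a nef and big divisor on a hyperk\"ahler manifold $X$. Write $A \simeq M+B$, where $M$ is the mobile part and $B$ the fixed part of $|A|$, and suppose that $B \neq 0$. Then:
\begin{itemize}
\item $B$ is a prime divisor; in particular it is reduced.
\item One has $q(M)=0$ and $q(B) \leq 0$.
\item For every $m \geq 2$ the linear system $|mA|$ has no fixed part.
\end{itemize}
\end{theorem}

The irreducibility of $B$ in the nef and big case was expected in \cite[Sect.1.2]{AH25}, where it is reduced to a conjecture on isotropic divisors. Recent preprints announce proofs of the SYZ conjecture \cite{EM26, OAI26a}, of the fact that the base of a Lagrangian fibration is a projective space \cite{OAI26b}, and of the primitivity of the pull-back of the hyperplane class \cite{KOS26, KV26}. Together with the theorem of Rie\ss\ they open another, much longer, route to Theorem \ref{theorem:main}. We use none of them, and no fibration appears in our proof.

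\subsection{Strategy of proof and relation to earlier work}

Let $\dim X=2n$. We begin as in \cite[Lemma 5.2]{Rie23} and \cite[Lemma 3.2]{AH25}: by Jiang's theorem, the only movable divisor of positive square lying between $M$ and $M+B$ is $M+B$ itself. This gives $q(M)=0$. Following \cite{AH25}, we then choose a component $E$ of $B$ with $q(M,E)>0$. If $M+E$ is movable, we get $B=E$. So the whole difficulty lies in the case
\begin{equation} \label{eqn:bad}
0<q(M,E)<-q(E).
\end{equation}

Agostini and H\"oring analyse this case with Markman's divisibility theorem for prime exceptional divisors \cite{Mar13}. They distinguish whether $M$ is primitive or not, bound $q(A)$, and determine the multiplicities and the dual graph of $B$ by an induction \cite[3.3--3.7]{AH25}.

Our contribution is to show that the case \eqref{eqn:bad} does not occur. By Lemma \ref{lemma:key} it forces $h^0(X,M)=n+1$, whereas $h^0(X,M)=h^0(X,A)>n+1$. To prove the lemma we take the positive combination $H$ of $M$ and $E$ that is orthogonal to $E$. Nadel vanishing shows that $h^0(X,M+tH)$ is a polynomial in $t$ for all $t \geq 0$. Riemann--Roch computes this polynomial for $t \geq 1$, and we set $t=0$. (Using a vanishing theorem to make $h^0$ a polynomial down to small values of the parameter is a familiar device, see e.g.\ \cite{Kol93}.) Markman's theorem, the divisorial Zariski decomposition, the discussion of primitivity and the induction are no longer needed. The final step, from $|A|$ to $|mA|$, is the argument of \cite[Cor.4.9]{Rie23}.

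Our method does not give the strict inequality $q(B)<0$ or the Lagrangian fibration that are obtained for fourfolds in the separate result \cite[Thm.1.3]{AH25}.

\section{Notation and basic facts}

A hyperk\"ahler manifold carrying a big divisor is K\"ahler and Moishezon, hence projective. So from now on $X$ is a complex projective hyperk\"ahler manifold of dimension $2n$. We write $q(\cdot)$ for its Beauville--Bogomolov form and $q(\cdot,\cdot)$ for the associated bilinear form. Divisors have integer coefficients unless stated otherwise, $\simeq$ is linear equivalence, and $h^0(X,D)$ stands for $h^0(X,\sO_X(D))$.

A divisor $D$ is \emph{mobile} if $|D|$ is non-empty and has no fixed part. It is \emph{movable} if its class lies in the closed cone generated by the mobile divisors. Nef divisors are movable, and a nef and big divisor has positive square by the Fujiki relation.

The form $q$ has signature $(1,b_2(X)-3)$ on $H^{1,1}(X,\R)$ \cite{Bea83}, and a non-zero effective divisor has a non-zero class. This gives the index theorem:

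\begin{fact} \label{fact:index}
Let $A$ be a divisor with $q(A)>0$, and let $F \neq 0$ be an effective divisor with $q(A,F)=0$. Then $q(F)<0$.
\end{fact}

\begin{fact}[{\cite[Prop.4.2]{Bou04}, \cite[Prop.4.2]{Huy03}, cf.\ \cite[2.1, 2.2]{MZ13}}] \label{fact:movable}
Distinct prime divisors $E, E'$ satisfy $q(E,E') \geq 0$. An effective divisor $D$ is movable if and only if $q(D,E) \geq 0$ for all prime divisors $E$.
\end{fact}

\begin{fact}[{\cite[Thm.1.2, Lemma 2.2(6)]{MZ13}}] \label{fact:model}
For every effective movable divisor $D$ there is a birational map $X \dashrightarrow X'$ to a projective hyperk\"ahler manifold on which the strict transform of $D$ is nef. This map is an isomorphism in codimension one and preserves $q$.
\end{fact}

There is a polynomial $P$ of degree $n$ with $P(0)=n+1$ such that $\chi(X,\sO_X(D))=P(q(D))$ for all divisors $D$ \cite[1.11]{Huy99}.

\begin{fact} \label{fact:RR} \
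\begin{enumerate}[\rm (a)]
\item {\rm \cite[Lemma 2.13]{Rie23}} If $D$ is movable and $q(D)>0$, then $h^0(X,D)=P(q(D))$.
\item {\rm \cite[Thm.1.1]{Jia23}} All coefficients of $P$ are positive. In particular $P$ is strictly increasing on $[0,\infty)$.
\end{enumerate}
\end{fact}

Part (a) is Kawamata--Viehweg vanishing on a birational model where $D$ is nef. All the facts above are also used in \cite{AH25}. The one tool that we add is the multiplier ideal $\sJ(\Delta) \subset \sO_X$ of an effective $\Q$-divisor $\Delta$. Since $K_X \simeq 0$, its basic properties and Nadel's vanishing theorem give:

\begin{fact}[{\cite[Sect.9.2, Thm.9.4.8]{Laz04}}] \label{fact:nadel}
Let $E$ be an effective divisor and $0<c<1$ a rational number. Then $\sO_X(-E)=\sJ(E) \subset \sJ(cE) \subset \sO_X$. If $L$ is a divisor such that $L-cE$ is nef and big, then
$$
H^i(X,\sO_X(L) \otimes \sJ(cE))=0 \qquad \text{for all } i>0.
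$$
\end{fact}

\section{Isotropic divisors on hyperk\"ahler manifolds}

\begin{setup} \label{setup}
Let $M$ be an effective movable divisor on $X$ with $q(M)=0$, and let $E$ be a prime divisor with $q(M,E)>0$.
\end{setup}

\begin{lemma} \label{lemma:positive}
In Setup \ref{setup}, let $D=aM+bE$ with positive integers $a,b$. If $q(D,E) \geq 0$, then $D$ is movable and $q(D)>0$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:movable} both $M$ and $E$ pair non-negatively with every prime divisor other than $E$. As $q(D,E) \geq 0$, the same fact shows that $D$ is movable. Moreover
$$
q(D)=a\,q(D,M)+b\,q(D,E) \geq ab\,q(M,E)>0.
$$
\end{proof}

\begin{lemma} \label{lemma:key}
In Setup \ref{setup}, suppose that $q(M+E,E)<0$. Then $h^0(X,M)=n+1$.
\end{lemma}

\begin{proof}
Set $a:=-q(E)$ and $b:=q(M,E)$, so that $0<b<a$. The divisor
$$
H:=aM+bE
$$
satisfies $q(H,E)=0$, so it is movable with $q(H)>0$ by Lemma \ref{lemma:positive}. The hypotheses and the conclusion are unchanged if we pass to a birational model as in Fact \ref{fact:model}. We may therefore assume that $H$ is nef, and hence nef and big.

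Set $c:=1-\frac{b}{a}$ and $\sJ:=\sJ(cE)$. For an integer $t \geq 0$ set $M_t:=M+tH$. By Fact \ref{fact:nadel} we have inclusions
\begin{equation} \label{eqn:sandwich}
\sO_X(M_t) \ \subset \ \sO_X(M_t+E) \otimes \sJ \ \subset \ \sO_X(M_t+E).
\end{equation}
Since $q(M_t+E,E)=b-a<0$, every member of $|M_t+E|$ contains $E$ by Fact \ref{fact:movable}. Thus the two outer sheaves in \eqref{eqn:sandwich} have the same global sections, and so does the middle one. The $\Q$-divisor
$$
(M_t+E)-cE=\Big(t+\frac{1}{a}\Big)H
$$
is nef and big, so by Fact \ref{fact:nadel} the middle sheaf has no higher cohomology. Therefore
\begin{equation} \label{eqn:nadel}
h^0(X,M_t)=\chi\big(X,\sO_X(M+E+tH) \otimes \sJ\big) \qquad \text{for all } t \geq 0.
\end{equation}

On the other hand $q(M_t,E)=b>0$. For $t \geq 1$, Lemma \ref{lemma:positive} thus shows that $M_t$ is movable with $q(M_t)>0$, and Fact \ref{fact:RR}(a) gives
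\begin{equation} \label{eqn:RR}
h^0(X,M_t)=P\big(q(M+tH)\big) \qquad \text{for all } t \geq 1.
\end{equation}

The right-hand sides of \eqref{eqn:nadel} and \eqref{eqn:RR} are polynomials in $t$, the first one by Riemann--Roch for coherent sheaves. They agree at all positive integers, so they also agree at $t=0$. Hence $h^0(X,M)=P(q(M))=P(0)=n+1$.
\end{proof}

\begin{example}
Let $X$ be an elliptic K3 surface with fibre $F$ and section $E$, and let $M=dF$. Then $q(M+E,E)=d-2$ and $h^0(X,M)=d+1$. The lemma applies for $d=1$, and the case $d=2$ shows that the inequality in its hypothesis has to be strict.
\end{example}

\section{Proof of Theorem \ref{theorem:main}}

\begin{proof}
The divisor $A$ is movable and $q(A)>0$, so Fact \ref{fact:RR} gives
\begin{equation} \label{eqn:many}
h^0(X,M)=h^0(X,A)=P(q(A))>n+1.
\end{equation}
In particular we may take $M$ effective and non-zero, and $A=M+B$.

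\smallskip
{\em Step 1. Let $D \neq A$ be a movable divisor with $M \leq D \leq A$. We show that $q(D)=0$.}

We have $q(D) \geq 0$ by Fact \ref{fact:movable}. Suppose that $q(D)>0$. Since $h^0(X,M)=h^0(X,A)$, we also have $h^0(X,D)=h^0(X,A)$, so $q(D)=q(A)$ by Fact \ref{fact:RR}. The divisor $F:=A-D$ is effective and non-zero, and
$$
0=q(A)-q(D)=q(A,F)+q(D,F).
$$
Both terms on the right are non-negative because $A$ and $D$ are movable, so both vanish. Then $q(F)=q(A,F)-q(D,F)=0$, which contradicts Fact \ref{fact:index}.

\smallskip
{\em Step 2. We show that $q(M)=0$ and that $B$ is a prime divisor with $q(B) \leq 0$.}

Step 1 applied to $D=M$ gives $q(M)=0$. Hence $q(M,B)=q(M,A)$. This number is non-negative by Fact \ref{fact:movable} and non-zero by Fact \ref{fact:index}. So $B$ has a prime component $E$ with $q(M,E)>0$, and we are in Setup \ref{setup}.

By \eqref{eqn:many} and Lemma \ref{lemma:key} we have $q(M+E,E) \geq 0$. By Lemma \ref{lemma:positive} the divisor $M+E$ is movable with positive square. Step 1 now forces $M+E=A$, that is, $B=E$.

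If $q(B)>0$, the prime divisor $B$ is movable by Fact \ref{fact:movable}, so $h^0(X,B)>n+1$ by Fact \ref{fact:RR}. This is impossible, since the fixed part of a complete linear system satisfies $h^0(X,B)=1$.

\smallskip
{\em Step 3. We show that $|mA|$ has no fixed part for $m \geq 2$.}

Suppose that $|mA|$ has a fixed part $B' \neq 0$. As $mM$ is mobile, we have $B' \leq mB$. By Step 2 applied to the nef and big divisor $mA$, the divisor $B'$ is prime and $q(mA-B')=0$. Thus $B'=B$ and
$$
0=q(mA-B)=q\big((m-1)A+M\big) \geq (m-1)^2\,q(A)>0,
$$
a contradiction.
\end{proof}

\end{document}
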